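\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\cat}[1]{\mathsf{#1}}
\newcommand{\sod}[1]{\langle #1\rangle}
\newcommand{\Db}{\cat{D}^{\mathrm b}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\GL}{GL}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\ko}{\mathcal O}
\newcommand{\ku}{\mathcal U}
\newcommand{\kq}{\mathcal Q}
\newcommand{\ke}{\mathcal E}
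\newcommand{\kf}{\mathcal F}
\newcommand{\kt}{\mathcal T}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fB}{\mathfrak B}

\begin{document}

\title{Derived categories of nested varieties of Calabi--Yau type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A skew-symmetric $k$-form in $n$ variables defines a hyperplane section $Y$ of $\Gr(k,n)$ and a subvariety $Z$ of $\Gr(k-1,n)$. For all $k$ and $n$ we prove that, if $Z$ has the expected dimension, its derived category has a Lefschetz decomposition made of $k$ copies of the Kuznetsov component of $Y$ and of exceptional objects. Bernardara, Fatighenti and Manivel predicted this for coprime $k$ and $n$. We also decompose the hyperplane sections of $Z$ when $k$ is prime to $n+1$, and the noncommutative Peskine variety of a three-form when $n$ is prime to $3$.
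\end{abstract}

\maketitle

\section{Introduction}

A nonzero skew-symmetric $k$-form $\Omega$ on an $n$-dimensional vector space $V$ cuts out a hyperplane section $Y$ of $\Gr(k,V)$. The derived category of $Y$ consists of exceptional bundles and of a Kuznetsov component $\cat A_\Omega$. If $Y$ is smooth and $k,n$ are coprime, $\cat A_\Omega$ is a Calabi--Yau category of dimension $k(n-k)+1-2n$ \cite{kuz-cy}. For $(k,n)=(3,10)$ it is the K3 category attached to the construction of Debarre and Voisin \cite{dv}. The same form defines much smaller varieties. One is the locus $Z\subset\Gr(k-1,V)$ of subspaces whose contraction with $\Omega$ is zero. For $k=3$ this is a congruence of lines $T$, and there is also the Peskine variety $P\subset\PP(V)$, where the two-form $\Omega(v,-,-)$ drops rank.

The main theorem of Bernardara, Fatighenti and Manivel \cite{bfm} concerns the case $(3,10)$. It finds the K3 Hodge structure of $Y$ three times in the cohomology of $T$ and of $P$, and once in each of two varieties $Y_1$, $Y_2$ obtained by projection. Benedetti and Song \cite{bs} refined this to an integral isometry for the middle cohomology of $P$. The categorical version is conjectured in \cite[\S4.3]{bfm}; see \cite[\S8]{ohmiya} for a recent discussion. For all coprime $k$ and $n$, it is predicted in \cite[\S3.3 and \S5.4]{bfm} that $\Db(Z)$ has a Lefschetz decomposition with $k$ copies of $\cat A_\Omega$ and $\binom{n-1}{k-2}$ exceptional objects.

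We prove this general prediction, without coprimality or smoothness assumptions (see Theorem \ref{jump} for the details).

\begin{theorem*}
Let $2\le k<n$, and suppose that $Z$ has the expected dimension. There is a Lefschetz decomposition
$$\Db(Z)=\sod{\cat D_0,\cat D_1(1),\ldots,\cat D_{k-1}(k-1)}$$
in which each block consists of $\cat A_\Omega$ and an exceptional collection. If $k$ and $n$ are coprime, there are $\binom{n-1}{k-2}$ exceptional objects in all.
\end{theorem*}

When $k$ is prime to $n+1$, we deduce that the hyperplane sections of $Z$ contain the Kuznetsov components of $k$-forms in $n+1$ variables (Theorem \ref{projection}). The conjectured decomposition of $\Db(Y_1)$ is the case $(k,n)=(7,9)$.

For large $n$ the Peskine variety is singular. We replace it by the category $\cat P_\Omega$ that homological projective duality attaches to the family of two-forms $\Omega(v,-,-)$. For a general form in ten variables this is $\Db(P)$ (see Theorem \ref{peskine} and Proposition \ref{smoothP}).

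\begin{theorem*}
Let $\Omega$ be a nonzero three-form in $n>3$ variables, with $n$ prime to $3$. Then $\cat P_\Omega$ has a semiorthogonal decomposition into three copies of $\cat A_\Omega$ and exceptional objects. Their number is $(n-2)/2$ for $n$ even and $n-1$ for $n$ odd.
\end{theorem*}

We do not prove the conjecture of \cite{bfm} for $Y_2$, and the second theorem leaves out the Coble cubic ($n=9$). Nor do we identify our exceptional objects with the bundles proposed in \cite{bfm}.

The proofs take place on total spaces of vector bundles, and $\Omega$ only enters at the end, as a potential. We use the method of windows \cite{segal,hl,bfk}, together with Fonarev's triangular diagrams and staircase complexes \cite{fonarev} (see also \cite{ds}). Doyle \cite{doyle} described $\cat A_\Omega$ by a window of slope $n/k$ in the coprime case. Our main observation is that $Z$ is described by $k$ windows of slope $(n+1)/k$, and that lowering the slope only splits off exceptional objects. The shrinking of polygons in Section \ref{sec:peskine} is in the spirit of \cite{svdb}.

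\subsection*{Notations}
We work over $\CC$. On a Grassmannian, $\ku$ and $\kq$ are the tautological and quotient bundles. We write $\Sigma^\lambda$ for Schur functors and BBW for the Borel--Bott--Weil theorem.

Each of our stacks carries a line bundle $\ko\sod1$ and a section $w$ of it. On such a stack, subcategories are thick and stable under $\sod{\pm1}$, and ``generated'' has the corresponding meaning. We put $\HOM(E,F)=\bigoplus_{i,t}\Ext^i(E,F\sod t)$, and call $C$ \emph{graded exceptional} if $\HOM(C,C)=\CC$. Appendix \ref{app} recalls the operation $\cat C\mapsto\cat C^w$ of adding the potential.

\section{Windows and sections of Grassmannians}\label{sec:windows}

\subsection{Definitions}
Let $S$ and $W$ be vector spaces of dimensions $k$ and $m$, with $2\le k<m$. Consider the stack $\fX_W=[\Hom(S,W)/\GL(S)]$ with $\ko\sod1=\det S^*$. A $k$-form on $W$ gives a section $w$. The Grassmannian $\Gr(k,W)$ is open in $\fX_W$, with complement of codimension at least two.

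A \emph{sequence} is an element $A=(a_1<\cdots<a_k)$ of $\ZZ^k$. We write $|A|=\sum a_i$, and $A\le B$ if $a_i\le b_i$ for all $i$. Put
$$E_A=\Sigma^\lambda S^*,\qquad \lambda_{k+1-i}=a_i-i+1.$$
Translating all the entries by $t$ gives $E_{A+t}=E_A\sod t$. On $\fX_W$ there are no higher extensions between these bundles. The space $\Hom(E_A,E_B)$ is the same on $\fX_W$ and on $\Gr(k,W)$. It is a polynomial representation in $W^*$, which is zero unless $A\le B$ and is $\CC$ for $A=B$. If $I$ is a set of sequences stable under translation, the \emph{window} $\cat W(I)\subset\Db(\fX_W)$ is generated by the $E_A$ with $A\in I$.

The following lemma is immediate. When it applies we say that $C$ \emph{removes} $E$.

\begin{lemma}\label{remove}
Let $\cat C$ be generated by a subcategory $\cat C'$ and an object $E$. Let $C$ be an iterated extension of objects of $\cat C'$ and of a single shift of $E$. If $\HOM(C,\cat C')=0$ and $\dim\HOM(C,E)=1$, then $C$ is graded exceptional and $\cat C=\sod{\cat C',C}$. If $\HOM(\cat C',C)=0$ and $\dim\HOM(E,C)=1$, then $C$ is graded exceptional and $\cat C=\sod{C,\cat C'}$.
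\end{lemma}

\subsection{Staircase complexes}
For $0\le t\le m$, let $A^t$ be obtained by sorting $(a_1+t,a_2,\ldots,a_k)$. We omit those $t$ that give a repetition. On the sequences with $a_k-a_1<m$ we have the bijection
$$\tau A=A^m=(a_2,\ldots,a_k,a_1+m),\qquad \tau^kA=A+m.$$
Let $\rho:\Gamma\to\fX_W$ parametrize the lines $K\subset\ker(S\to W)$. Define $C_A$ by
\begin{equation}\label{defC}
C_A^\vee=R\rho_*\bigl(K^{\lambda_k}\otimes\Sigma^{\bar\lambda}(S/K)\bigr),\qquad \bar\lambda=(\lambda_1,\ldots,\lambda_{k-1}).
\end{equation}

\begin{lemma}\label{staircase}
\begin{enumerate}
\item $C_A$ is an iterated extension of shifts of the bundles $E_{A^t}\otimes\wedge^tW$, which we call its terms.
\item $\Ext^\bullet(C_A,E_B)=0$ unless $B\ge A$ and $b_1=a_1$. It is $\CC$ for $B=A$. For $k=2$ and $b_1=a_1$ it is $\Sym^{b_2-a_2}W^*$.
\item Suppose $a_k-a_1<m$. Up to a shift and a factor $\det W^*$, the dual $C_A^\vee$ is the complex $C_{A'}$ with $E_{A'}=E_{\tau A}^*$. Hence $\Ext^\bullet(E_B,C_A)=0$ unless $B\le\tau A$ and $b_k=a_1+m$, and it has dimension one for $B=\tau A$.
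\end{enumerate}
\end{lemma}

\begin{proof}
Inside $\PP(S)$, the stack $\Gamma$ is cut out by a regular section of $K^*\otimes W$. The Koszul complex and BBW give (1). If $E_B=\Sigma^\mu S^*$, the space in (2) is the multiplicity space of $\Sigma^\mu S$ in
$$H^\bullet\bigl(\PP(S),K^{\lambda_k}\otimes\Sigma^{\bar\lambda}(S/K)\otimes\Sym(S/K\otimes W^*)\bigr).$$
The summands have weights $(\bar\mu,\lambda_k)$ with $\bar\mu\ge\bar\lambda$. These are dominant, which gives (2). Finally $\omega_\rho=K^{k-1-m}\otimes\det(S/K)^*\otimes\det W$, so (3) follows from Grothendieck duality.
\end{proof}

\subsection{Lowering the slope}
Fix a real number $\sigma\ge m/k$. For a sequence $A$ put
$$h_A(i)=a_i-(i-1)\sigma,\qquad H(A)=\max_i h_A(i),\qquad \Theta(A)=\{i: h_A(i)=H(A)\}.$$
Let $p(A)=\max\Theta(A)$. Let $g(A)$ be the largest difference between consecutive elements of $\{1\}\cup\Theta(A)$, or zero if $p(A)=1$. We call $A$ \emph{triangular} if $1\in\Theta(A)$, that is, if $a_i-a_1\le(i-1)\sigma$ for all $i$. The set $\Delta_\sigma$ of triangular sequences is finite up to translation.

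\begin{lemma}\label{step}
Suppose that $p(A)>1$, and that $A\notin\Delta_\sigma$ or $\sigma>m/k$. Let $B=A^t$ with $t\ge1$. Then $g(B)\le g(A)$. Moreover either $p(B)<p(A)$, or $p(B)=p(A)$ and $H(B)-b_1\le H(A)-a_1-1$.
\end{lemma}

\begin{proof}
Let $s$ be the position of $a_1+t$ in $B$. Then $h_B(i)=h_A(i+1)+\sigma$ for $i<s$, and $h_B(i)=h_A(i)$ for $i>s$. Also $h_B(s)<H(A)+\sigma$. For $s<k$ this holds because $b_s<a_{s+1}$. For $s=k$ we have
$$h_B(k)\le a_1+m-(k-1)\sigma\le a_1+\sigma\le H(A)+\sigma,$$
and one of the last two inequalities is strict by hypothesis.

Let $q$ be the least element of $\Theta(A)\setminus\{1\}$. If $s\ge q$, then $\Theta(B)=\{i-1: i\in\Theta(A),\ 2\le i\le s\}$. If $s<q$ and $H(B)>H(A)$, then $\Theta(B)\subset[1,s]$. In the remaining case $s<q$, $H(B)=H(A)$, $b_1>a_1$, and the elements of $\Theta(B)$ larger than $s$ are those of $\Theta(A)\setminus\{1\}$. The claims follow in all three cases.
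\end{proof}

\begin{prop}\label{slope}
Let $\sigma>m/k$, and let $I\subset\Delta_\sigma$ be stable under translation. Suppose that $I$ contains every $B\in\Delta_\sigma$ such that either $p(B)=1$, or $p(B)<p(A)$ and $g(B)\le g(A)$ for some $A\in I$. Then
$$\cat W(I)=\sod{\cat W(\Delta_{m/k}),C_1,\ldots,C_N},$$
with one graded exceptional object $C_j$ for each translation class in $I\setminus\Delta_{m/k}$.
\end{prop}

\begin{proof}
By Lemma \ref{staircase}(2), $\HOM(C_B,\cat W(\Delta_\sigma))=0$ for $B\notin\Delta_\sigma$. By Lemma \ref{step} and induction on $(p(B),H(B)-b_1)$, these $C_B$ and $\cat W(\Delta_\sigma)$ generate all the bundles $E_B$. We get a semiorthogonal decomposition of the category generated by all the $E_B$. Let $\Pi$ be the projection to $\cat W(\Delta_\sigma)$. The same induction shows that $\Pi E_B$ is generated by the $E_{B'}$ with $B'$ triangular, $p(B')\le p(B)$ and $g(B')\le g(B)$.

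Choose $A\in I$ with $a_1=0$ and $(p(A),|A|)$ lexicographically maximal, and suppose $p(A)>1$. Since $H(A)=a_1$, Lemma \ref{step} gives $p(A^t)<p(A)$ and $g(A^t)\le g(A)$ for $t\ge1$. So $\Pi C_A$ is an extension of $E_A$ and of objects generated by the $E_B$ with $B\in I$ and $p(B)<p(A)$. For $B\in I$ we have $\Ext^\bullet(\Pi C_A,E_B)=\Ext^\bullet(C_A,E_B)$. If this is nonzero, then $B\ge A$ and $b_1=0$, so $\Theta(B)\supset\Theta(A)$, and $B=A$ by maximality. Thus $\Pi C_A$ removes $E_A$.

The hypothesis on $I$ survives this removal. We continue until only the sequences with $p=1$ are left. They form $\Delta_{\sigma'}$, where $\sigma'$ is the largest element of $\frac1{k!}\ZZ$ smaller than $\sigma$. If $\sigma'>m/k$, we start again with $\sigma'$ and $I=\Delta_{\sigma'}$.
\end{proof}

\subsection{The Kuznetsov component}
In the rest of this section $\sigma=m/k$ and $\Delta=\Delta_{m/k}$. If $a_k-a_1<m$ and $0\le j<k$, then $\tau^jA$ is triangular exactly when $j+1\in\Theta(A)$. By an \emph{orbit} we mean the intersection of a $\tau$-orbit with $\Delta$. Let $c(k,m)$ be the number of translation classes in $\Delta$. If $k$ and $m$ are coprime, then $\Theta(A)$ is always a singleton and $c(k,m)=\binom mk/m$.

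\begin{lemma}\label{crossing}
Let $A,B\in\Delta$, and suppose that $\Ext^{>0}(E_A,E_B)\ne0$ on $\Gr(k,W)$. There is a unique $r\in[1,k]$ such that $B'=\tau^rB$ satisfies
\begin{equation}\label{cross}
a_i\le b'_i\quad(i\le k-r),\qquad a_i\ge b'_i\quad(i>k-r).
\end{equation}
If $r<k$, then $a_1=b'_1=b_1+r\sigma$ and $a_{k-r+1}=b'_{k-r+1}$. In all cases $a_1>b_1$, and $\tau^rB$ and $\tau^{-r}A$ are triangular. The $\GL(W)$-module $\Ext^{>0}(E_A,E_B)\otimes(\det W)^{-r}$ is trivial if $A=\tau^rB$, and is polynomial in $W$ if $r=k$.
\end{lemma}

\begin{proof}
Let $\lambda,\mu$ correspond to $A,B$, and put $\ell=m-k$. By BBW, a summand $\Sigma^\gamma\ku$ of $E_A^*\otimes E_B$ has higher cohomology only if $\gamma_r\ge\ell+r$ and $\gamma_{r+1}\le r$ for some $r\ge1$, the second condition being empty for $r=k$. This cohomology is the Schur power of $W$ of weight
$$(\gamma_1-\ell,\ldots,\gamma_r-\ell,r,\ldots,r,\gamma_{r+1},\ldots,\gamma_k).$$
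Since $\Sigma^\lambda\subset\Sigma^\mu\otimes\Sigma^\gamma$, Weyl's inequalities give $\lambda_{i+r}\le\mu_i+\gamma_{r+1}$ and $\lambda_{i+r-k}\ge\mu_i+\gamma_r$. This yields \eqref{cross}. For $r<k$ we get
$$a_1\le b_{r+1}\le b_1+r\sigma,\qquad b_1+m\le a_{k-r+1}\le a_1+(k-r)\sigma.$$
All four inequalities must be equalities, so $r+1\in\Theta(B)$ and $k-r+1\in\Theta(A)$. For $r=k$ we have $a_1\ge b_1+m$. In particular $a_1-b_1$ determines $r$.

If $A=\tau^rB$, then $|\gamma|=rm$ and $\sum_{i\le r}\gamma_i\le\sum_{i\le r}(\lambda_i-\mu_{k+1-i})=r(\ell+r)$. This forces $\gamma_i=\ell+r$ for $i\le r$ and $\gamma_i=r$ for $i>r$. The last assertions follow.
\end{proof}

Fonarev proved that the bundles $E_A$ indexed by
$$\kf=\{A\in\Delta: a_1\ge0,\ a_{p(A)}<m\}$$
form a full exceptional collection on $\Gr(k,W)$, and that grouping them according to $a_1$ gives a Lefschetz decomposition \cite[Theorem 4.1]{fonarev}. Note that $\kf$ picks in each orbit the element with the least nonnegative first entry.

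\begin{defin}
Let $Y\subset\Gr(k,W)$ be defined by a nonzero $k$-form $\Omega$. Its \emph{Kuznetsov component} $\cat A_\Omega\subset\Db(Y)$ is the right orthogonal to the bundles $E_A|_Y$ with $A\in\kf$ and $a_1\ge1$.
\end{defin}

For coprime $k,m$ this is the category of \cite{kuz-cy,bfm}, and the next statement is due to Doyle \cite{doyle}.

\begin{prop}\label{kuzwindow}
There is an equivalence $\cat A_\Omega\simeq\cat W(\Delta)^w$.
\end{prop}

\begin{proof}
Apply Lemma \ref{total} to Fonarev's decomposition on $\Gr(k,W)\times B\Gm$, with $M=\ko(1)\sod{-1}$. The total space is $[\Tot(\ko(-1))/\Gm]$. By Proposition \ref{potential}, adding the potential turns the first component into $\cat A_\Omega$. This component is generated by the pullback of $\kt=\bigoplus E_A$, where $A\in\Delta$ and $a_1=0$. By Lemma \ref{crossing}, $\Ext^{>0}(\kt,\kt(t))=0$ for $t\ge0$. So both this component and $\cat W(\Delta)$ are the category of perfect complexes over the graded $\CC[w]$-algebra $\bigoplus_{t\ge0}\Hom(\kt,\kt(t))$.
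\end{proof}

\subsection{Other exceptional collections}
To avoid coprimality assumptions we need more freedom than $\kf$ allows. Call a function $\phi:\Delta\to\mathbb R$ \emph{convex} if
$$\delta\phi:=\phi(A)+\phi(B)-\phi(\tau^{-r}A)-\phi(\tau^rB)\ge0$$
for all $A,B,r$ as in Lemma \ref{crossing}. Call it \emph{strictly convex} if equality only holds for $A=\tau^rB$. A \emph{minimizer} is a sequence that minimizes $\phi$ on its orbit.

\begin{prop}\label{convex}
Let $\phi$ be strictly convex, with $\phi(A)\to\infty$ as $a_1\to\pm\infty$. Any choice of one minimizer in each orbit gives a full strong exceptional collection on $\Gr(k,W)$.
\end{prop}

\begin{proof}
Two minimizers satisfy $\delta\phi\le0$. So there are no higher extensions between the chosen bundles, and they form a strong exceptional collection in any order refining $\le$.

The function $\phi_1(A)=\max(a_1,-ma_1)$ is convex. Indeed $\delta\phi_1=0$ for $r<k$, and for $r=k$ we use $a_1\ge b_1+m$ and ordinary convexity. Its set of minimizers is $\kf$. The functions $(1-\theta)\phi_1+\theta\phi$ are strictly convex for $0<\theta\le1$, and all their minimizers lie in one finite set. Letting $\theta$ grow, we connect $\kf$ to the chosen collection by a finite chain of exceptional collections, changing one object at a time.

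Such a change preserves fullness. The quotient by the common objects is $\Db(\mathrm{pt})$, and the new object is nonzero in it, because the members of an exceptional collection are independent in $K_0$.
\end{proof}

We now construct a convex function that is invariant under translation. For such a function $\delta\phi=0$ when $r=k$, so suppose $r<k$. The sequences $A$ and $B'=\tau^rB$ have the same first entry, $k-r+1\in\Theta(B')$, and $a_i\ge b'_i$ for $i>k-r$. Hence $p(A)\ge p(B')$. In the same way $p(B)\ge p(\tau^{-r}A)$, so $\delta p\ge0$. For $\psi(A)=\sum_{i<j}(a_j-a_i)$ we find
$$\delta\psi=2\sum_{i\le k-r<j}\bigl((a_j-a_i)-(b'_j-b'_i)\bigr),$$
which is positive unless $A=B'$. Up to translation there are finitely many pairs $(A,B)$ with $r<k$. We can therefore take $\epsilon>0$ small and perturb $p+\epsilon\psi$ to a translation invariant function $\phi_0$ such that:
\begin{itemize}
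\item $\delta\phi_0>0$ whenever $r<k$ and $A\ne\tau^rB$;
\item $\phi_0$ separates the translation classes;
\item $p(A)<p(B)$ implies $\phi_0(A)<\phi_0(B)$.
\end{itemize}
Let $J$ be the set of minimizers of $\phi_0$. Let $o(A)$ be the least $o>0$ such that $\tau^oA$ is a translate of $A$; it divides $k$. If $A\in J$, the elements of $J$ in its orbit are the $\tau^{jo(A)}A$ for $j\in\ZZ$. For $0\le i<k$ put $J_i=\{A\in J: o(A)>i\}$.

\begin{lemma}\label{J}
\begin{enumerate}
\item For $A,B\in J$, the module $\Ext^{>0}(E_A,E_B)\otimes(\det W)^{-o(A)}$ is polynomial in $W$.
\item Every $A\in J$ satisfies $g(A)\le k+1-p(A)$. Every $B\in\Delta$ with $g(B)<k+1-p(B)$ lies in $J_{k-1}$.
\item The numbers of translation classes in $J_0,\ldots,J_{k-1}$ add up to $\binom{m-1}{k-1}$. Moreover $J_0=J_{k-1}$ if and only if $k$ and $m$ are coprime, and then $J=\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
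(1) In Lemma \ref{crossing}, either $r=k$, or $A=\tau^rB$ by minimality. In both cases $o(A)$ divides $r$.

(2) Along one period of the orbit of $A$, the values of $k+1-p$ are the differences between consecutive elements of $\Theta(A)\cup\{k+1\}$. A minimizer realizes the largest difference. If that difference occurs only once, then $o=k$.

(3) There are $\binom{m-1}{k-1}$ translation classes of sequences with $a_k-a_1<m$. They are the compositions of $m$ into $k$ parts, and $\tau$ rotates them. Each cycle contains exactly one class $A$ from $J$, and has length $o(A)$. A cycle of length less than $k$ exists exactly when $\gcd(k,m)>1$.
\end{proof}

\section{Jumps and projections}

Let $\dim V=n>k$ and $0\ne\Omega\in\wedge^kV^*$. The scheme $Z\subset\Gr(k-1,V)$ is the zero locus of the section of $\kq^*(1)$ given by $\Omega$.

\subsection{An open cell in a larger Grassmannian}
Let $M$ be a line and $\Gm=\GL(M)$. We use Section \ref{sec:windows} for
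$$W=V\oplus M,\qquad m=n+1.$$
In particular $J\subset\Delta_{(n+1)/k}$. On the complement of $\Gr(k,V)$ in $\Gr(k,W)$, the tautological bundle is an extension $0\to\ku\to S\to M\to0$, where $\ku=S\cap V$. This identifies the complement with the total space of $\Hom(M,\kq)$ over $\Gr(k-1,V)$. Trading the line $M$ for $\det S=M\otimes\det\ku$, we get
$$\fN:=[(\Gr(k,W)\setminus\Gr(k,V))/\Gm]\simeq[\Tot(\kq(-1))/\Gm],\qquad M=\ko(1)\sod{-1}.$$
The map $S\to V$ defines a morphism $f:\fN\to\fX_V$. It pulls back $\Omega$ to the potential on $\Tot(\kq(-1))$ associated with the equations of $Z$.

\begin{lemma}\label{extN}
Let $A,B\in J$ and $u<o(A)$. Then $\Ext^\bullet_\fN(E_A\otimes M^u,E_B)$ is concentrated in degree zero, where it is the part of $\Hom_{\fX_W}(E_A,E_B)$ of weight $u$. In particular it vanishes for $u>0$, and equals $\Hom_{\fX_V}(E_A,E_B)$ for $u=0$.
\end{lemma}

\begin{proof}
The normal bundle of $\Gr(k,V)$ is $S^*\otimes M$. The local cohomology sheaf of $\ko$ along it is therefore filtered by the bundles $\Sym^j(S^*\otimes M)\otimes\det(S^*\otimes M)$, of weights at least $k$. Since $u<k$, we can compute on $\Gr(k,W)$. There the higher extensions have weights at least $o(A)$ by Lemma \ref{J}(1), and the homomorphisms are polynomial in $W^*$.
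\end{proof}

\begin{lemma}\label{resolution}
For $A\in J$, the bundle $E_A$ has a finite $\Gm$-equivariant resolution on $\Gr(k,W)$ by sums of bundles $E_B\otimes M^{-u}$ with $B\in J$, $|B|<|A|$ and $0\le u\le o(A)$.
\end{lemma}

\begin{proof}
Let $A^-=\tau^{-o(A)}A$ and $c=(|A|+|A^-|)/2$. Put $\phi(B)=\phi_0(B)+\epsilon'(|B|-c)^2$. For a pair $(B_1,B_2)$ as in Lemma \ref{crossing}, the quadratic term contributes $2\epsilon'rm(|B_1|-|B_2|-rm)$ to $\delta\phi$. This is positive if $r=k$ and $B_1\ne\tau^kB_2$. So for small $\epsilon'>0$ the function $\phi$ is strictly convex. Its minimizers lie in $J$ and include both $A$ and $A^-$.

Choose a set $R$ of minimizers, one in each of the other orbits. By Proposition \ref{convex}, $R\cup\{A^-\}$ and $R\cup\{A\}$ are full and strong. Also $\Ext^{>0}(E_{A^-},E_A)=0$ by Lemma \ref{crossing}. Hence $E_A$ corresponds to a graded module over the endomorphism algebra of the first collection. Its minimal projective resolution gives a resolution $P_\bullet\to E_A$ with summands $E_B\otimes M^{-u}$, where $B\in R\cup\{A^-\}$.

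A nonzero map $E_B\otimes M^{-u}\to E_{B'}\otimes M^{-u'}$ requires $B\le B'$ and $u\ge u'$. By minimality all the summands have $B\le A$, $B\ne A$ and $u\ge0$. Take a summand with $u$ maximal, and then $B$ minimal. The only summands that map to it are its own copies. So $\Hom(P_\bullet,E_B\otimes M^{-u})$ is a nonzero complex with zero differential, and $\Ext^{>0}(E_A,E_B)$ has a nonzero part of weight $u$. This forces $B=A^-$, and then $u=o(A)$ by Lemma \ref{crossing}.
\end{proof}

\begin{prop}\label{lefschetzN}
The functor $f^*$ is fully faithful on $\cat W(J)\subset\Db(\fX_V)$, and
$$\Db(\fN)=\sod{f^*\cat W(J_0),f^*\cat W(J_1)\otimes M,\ldots,f^*\cat W(J_{k-1})\otimes M^{k-1}}.$$
\end{prop}

\begin{proof}
Lemma \ref{extN} gives everything except generation. Let $\kt$ be the sum of the bundles $E_A\otimes M^i$ with $A\in J$, $a_1=0$ and $0\le i<o(A)$. The algebra $\Lambda=\HOM(\kt^*,\kt^*)$ sits in cohomological degree zero and is nonnegatively graded. It is noetherian, since $\Tot(\kq(-1))$ is projective over an affine variety.

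For a coherent sheaf $G$, let $F$ be the cone of the graded evaluation map
$$\mathrm{RHOM}(\kt^*,G)\otimes^L_\Lambda\kt^*\longrightarrow G.$$
It is a bounded above complex of graded coherent sheaves whose gradings have a common lower bound. By construction
\begin{equation}\label{vanish}
H^\bullet(\fN,F\otimes E_A\otimes M^i)=0
\end{equation}
for $A\in J$ and $0\le i<o(A)$.

We prove \eqref{vanish} for all $A\in J$ and $i\ge0$, by induction on $i$ and then on $|A|$. For fixed $i$ it holds when $|A|\ll0$, by the bound on the grading. If $i\ge o(A)$, Lemma \ref{resolution} reduces it to pairs $(B,i')$ with $0\le i'\le i$ and $|B|<|A|$. This completes the induction.

Since $J$ is stable under translation and $\ko(1)$ is ample, we conclude that $F=0$. So $G$ is represented by a bounded above complex of finite sums of bundles $\kt^*\sod t$. As $\Tot(\kq(-1))$ is smooth, $G$ is a direct summand of a finite truncation. Thus $\kt^*$ generates $\Db(\fN)$, and so does $\kt$.
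\end{proof}

\subsection{The derived category of a jump}

\begin{theorem}\label{jump}
Let $2\le k<n$, and suppose that $Z$ has codimension $n-k+1$. There are a fully faithful functor $\Phi:\cat A_\Omega\to\Db(Z)$ and a Lefschetz decomposition
$$\Db(Z)=\sod{\cat D_0,\cat D_1(1),\ldots,\cat D_{k-1}(k-1)},\qquad\cat D_0\supset\cdots\supset\cat D_{k-1},$$
with $\cat D_i=\sod{\Phi\cat A_\Omega,\text{ an exceptional collection}}$. The total number of exceptional objects is $\binom n{k-1}-k\,c(k,n)$, which is $\binom{n-1}{k-2}$ when $k$ and $n$ are coprime. This decomposition is rectangular if and only if $k$ and $n+1$ are coprime.
\end{theorem}

\begin{proof}
Add the potential in Proposition \ref{lefschetzN}. By Proposition \ref{potential} we get a Lefschetz decomposition of $\Db(Z)$ with $\cat D_i\simeq\cat W(J_i)^w$. These are windows on $\fX_V$, where the slope $\sigma=(n+1)/k$ is larger than $\dim V/k$.

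If $A\in J$, $p(B)<p(A)$ and $g(B)\le g(A)$, then $g(B)<k+1-p(B)$ by Lemma \ref{J}(2). The same inequality holds if $p(B)=1$. So each $J_i$ satisfies the hypothesis of Proposition \ref{slope}. Hence $\cat W(J_i)$ consists of $\cat W(\Delta_{n/k})$ and graded exceptional objects. We conclude by Propositions \ref{kuzwindow} and \ref{potential}, and count with Lemma \ref{J}(3).
\end{proof}

For $(k,n)=(3,10)$ we get three equal blocks, each made of the K3 category and three exceptional objects. For $(3,9)$ we have $c(3,9)=12$, so that $\Db(Z)=\sod{\cat A_\Omega,\cat A_\Omega(1),\cat A_\Omega(2)}$.

\subsection{The derived category of a projection}
A form $\omega\in\wedge^{k-1}V^*$ cuts out a hyperplane section $Z_\omega$ of $Z$. If $\xi$ generates $M^*$, it also defines the $k$-form $\Omega^+=\Omega+\xi\wedge\omega$ on $W$.

\begin{theorem}\label{projection}
Suppose that $k$ and $n+1$ are coprime, and that $Z$ and $Z_\omega$ have the expected dimension. Then $\Db(Z_\omega)$ has a semiorthogonal decomposition into $\cat A_{\Omega^+}$, followed by $k-1$ copies of the block $\cat D_0$ of Theorem \ref{jump}.
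\end{theorem}

\begin{proof}
Here $J_i=\Delta_{(n+1)/k}$ for all $i$. Apply Lemma \ref{total} to Proposition \ref{lefschetzN}. The total space of $M^{-1}$ is $[\Tot(\kq(-1)\oplus\ko(-1))/\Gm]$, and we give it the potential defined by $(\Omega,\omega)$. By Lemma \ref{extN}, for $A,B\in J$ we have
$$\Ext^\bullet(\pi^*E_A,\pi^*E_B)=\bigoplus_{u\le0}\Ext^\bullet_\fN(E_A\otimes M^u,E_B)=\Hom_{\fX_W}(E_A,E_B).$$
This identification respects composition and sends the potential to $\Omega^+$. So the first component is the window $\cat W(\Delta_{(n+1)/k})$ on $\fX_W$. Propositions \ref{kuzwindow} and \ref{potential} give the result.
\end{proof}

Write a general three-form in ten variables as $\Omega'+\xi\wedge\omega'$, with $\Omega'$ and $\omega'$ defined on $\CC^9$. The variety $Y_1$ of \cite{bfm} is the section by $\Omega'$ of the Grassmannian of $\omega'$-isotropic three-planes.

\begin{cor}
Let $\cat A$ be the K3 category of this three-form. Then
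$$\Db(Y_1)=\sod{\cat A,\ 48\text{ exceptional objects}}.$$
\end{cor}

\begin{proof}
We first compare the Kuznetsov components of a smooth hyperplane section of $\Gr(k,n)=\Gr(n-k,n)$, for coprime $k,n$. The two sets of triangular Young diagrams are exchanged by transposition, and are closed under passing to subdiagrams. The Schur complexes of $\ku\to V$ then show that the two first Lefschetz blocks are dual to each other. So the two components are opposite categories.

Now take $k=7$ and $V=(\CC^9)^*$. Let $\Omega$ and $\omega$ be the forms dual to $\omega'$ and $\Omega'$. Then $Z_\omega=Y_1$ and $\cat A_{\Omega^+}\simeq\cat A^{\mathrm{op}}$. Theorem \ref{jump} for the two-form $\omega'$ decomposes the derived category of a point into an exceptional object and two copies of $\cat A_{\omega'}$. Hence $\cat A_{\omega'}=0$ and $\cat A_\Omega=0$. So $\cat D_0$ is generated by $c(7,10)-c(7,9)=8$ exceptional objects. Apply Theorem \ref{projection}, then dualize and mutate.
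\end{proof}

In this example $Z$ is the odd symplectic Grassmannian, on which Cattani \cite{cattani} had already constructed a rectangular Lefschetz collection with blocks of length eight. In the case $(k,n)=(3,9)$, Theorem \ref{projection} shows that the general hyperplane section of the congruence of lines contains a Debarre--Voisin K3 category.

\section{On Peskine varieties}\label{sec:peskine}

Let $\Omega$ be a nonzero three-form on $V$. The preimage of $Y$ in $\mathrm{Fl}(1,3,V)=\Gr_{\PP(V)}(2,\kq)$ is a relative hyperplane section over $\PP(V)$. We define $\cat P_\Omega$ as its relative Kuznetsov component. This is the right orthogonal to the categories $E_B\otimes\Db(\PP(V))$, for $B\in\kf$ with $b_1\ge1$, where $\kf$ is taken for $(k,m)=(2,n-1)$. For $n$ even, the duality of Rennemo and Segal \cite{rs} explains why $\cat P_\Omega$ plays the role of a noncommutative resolution of $P$. We will not need their result.

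\begin{theorem}\label{peskine}
Suppose that $n>3$ is prime to $3$. Then $\cat P_\Omega$ has a semiorthogonal decomposition into three copies of $\cat A_\Omega$ and exceptional objects. There are $(n-2)/2$ of them for $n$ even, and $n-1$ for $n$ odd.
\end{theorem}

The proof takes the next three subsections. We put $e=\lfloor n/3\rfloor$ and $\Delta=\Delta_{n/3}$.

\subsection{Three windows}
We work on $\fX_V$ with $k=3$. The \emph{type} of $A$ is $(u,v,r)=(a_2-a_1,a_3-a_2,a_1+n-a_3)$, so that $\tau A$ has type $(v,r,u)$. The functions
$$\alpha(A)=\max_i(|A|-3a_i)=n+u-r,\qquad\beta(A)=\max_i(3a_i-|A|)=n+v-r$$
are symmetric and convex, in the usual sense, in the entries of $A$. Let $R_{a,b}$ be the set defined by $\alpha(A)\le n+a$ and $\beta(A)\le n+b$. Put $R_0=R_{0,-1}$, $R_1=R_{1,0}$ and $R_2=R_{0,1}$.

\begin{lemma}\label{three}
We have $\cat W(R_0)\simeq\cat W(\Delta)$. For $i=1,2$, the window $\cat W(R_i)$ has a semiorthogonal decomposition into $\cat W(R_0)$ and graded exceptional objects $C_A$. Here $A$ runs over the types with $1\le v\le e$ and $\alpha(A)-1+i\in\{n,n+1\}$.
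\end{lemma}

\begin{proof}
By Lemma \ref{staircase}, $\Ext^\bullet(C_A,E_B)\ne0$ implies $B=A$ or $\alpha(B)>\alpha(A)$. Likewise $\Ext^\bullet(E_B,C_A)\ne0$ implies $B=\tau A$ or $\beta(B)>\beta(\tau A)$. With $1\le v\le e$ in each case:
\begin{itemize}
\item $R_1\setminus R_{0,0}$ consists of the $A$ of type $(u,v,u-1)$, and then $\tau A\in R_0$;
\item $R_2\setminus R_{0,0}$ consists of the $\tau A$ with $A$ of type $(u,v,u+1)$, and then $A\in R_0$;
\item $R_{0,0}\setminus R_0$ consists of the $\tau A$ with $A$ of type $(u,v,u)$, and then $A\in R_0$.
\end{itemize}
By convexity, the intermediate terms of $C_A$ belong to the smaller of the two sets. So $C_A$ removes its first term in the first case, and its last term in the other two. This proves the second claim.

The set $R_0\setminus\Delta$ consists of the types with $n/3<u\le r$, and $\tau$ maps it bijectively to $\Delta\setminus R_0$. For such an $A$, the sequences $A^t$ with $0<t<u$ lie in $R_0$ and have smaller $\alpha$ than $A$. Those with $u<t<n$ lie in $\Delta$ and have smaller $\beta$ than $\tau A$. In $R_0\cup\Delta$ we can therefore remove these $A$ in order of decreasing $\alpha$, since $\HOM(C_A,\cat W(\Delta))=0$. Alternatively we can remove the $\tau A$ in order of decreasing $\beta$. We get
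$$\cat W(R_0\cup\Delta)=\sod{\cat W(\Delta),\{C_A\}}=\sod{\{C_A\},\cat W(R_0)},$$
and both windows are equivalent to the quotient by the $C_A$.
\end{proof}

\subsection{A hexagon}
Let $\pi:\PP(S)\to\fX_V$ be the projective bundle, with tautological line $L=\ko(-1)$. Let $\fM\subset\PP(S)$ be the open substack where $L\to V$ is injective. It classifies a point $L$ of $\PP(V)$ together with a map $S/L\to\kq$, so it is the relative version of $\fX_W$ for $W=\kq$ and $k=2$.

We call \emph{points} the bundles $L^{1-z}\otimes E_B(S/L)$, for $z\in\ZZ$ and $B=(b_1<b_2)$, taken up to $\sod t$. A point has coordinates
$$d=b_2-b_1,\qquad\alpha=z+b_2-2b_1,\qquad\beta=2b_2-b_1-z,$$
with $\alpha+\beta=3d$. We denote it by $[d,\alpha]$. The points with given $d$ form a \emph{row}. On $\fM$, any $n$ consecutive points generate their row.

Let $\cat N\subset\Db(\fM)$ be generated by the rows $d\le(n-1)/2$. The proof of Proposition \ref{kuzwindow} is $\GL(W)$-equivariant, so it applies over $\PP(V)$ and gives $\cat P_\Omega\simeq\cat N^w$. Let $\cat H\subset\Db(\fM)$ be generated by the points with $\alpha\le n+1$ and $\beta\le n-3$. They generate all the rows $d\le e$, and they satisfy $d\le2e$.

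\begin{lemma}\label{hexagon}
Pullback to $\fM$ gives a semiorthogonal decomposition
$$\cat H=\sod{\cat W(R_0),\cat W(R_1)(1),\cat W(R_2)(2)}.$$
\end{lemma}

\begin{proof}
Put $y=\alpha-\beta$. Let $\tilde{\cat H}\subset\Db(\PP(S))$ be generated by the points with
$$\alpha\le n+1,\qquad\beta\le n-3,\qquad4-n\le y\le n+3.$$
For $d>e$ the bounds on $y$ follow from the other two. For $d\le e$ they imply the other two and leave $n$ consecutive points. So the restriction of $\tilde{\cat H}$ generates $\cat H$.

This restriction is fully faithful. To see it, write $\PP(S)$ as the quotient of $\Hom(S,V)$ by the stabilizer of $L$. Give $L^*$ weight $2$ and $S/L$ weight $1$, so that a point has weight $y-1$. The local cohomology of $\ko$ along the complement of $\fM$ has weights at least $2n$. The dual of the nilradical has weight $3$. As the values of $y$ differ by less than $2n$, the local cohomology contributes nothing to the extensions between our points.

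The bundle $\pi^*E_A(i)$ is filtered by the points with $a_1\le b_1<a_2\le b_2<a_3$ and $z+|B|=|A|-1+i$. They satisfy
$$\alpha\le\alpha(A)-1+i,\quad\beta\le\beta(A)-2-i,\quad4-\alpha(A)\le y-2i\le\beta(A)-2.$$
Hence $\pi^*\cat W(R_i)(i)\subset\tilde{\cat H}$. Conversely, by Beilinson's resolution, a point $x$ is an iterated extension of shifts of the objects $\pi^*R\pi_*(x(-2)\otimes\wedge^{2-i}(S/L)^*)(i)$, for $i=0,1,2$. By BBW, this direct image is a sum of shifts of bundles $E_A$, where $A$ consists of $z-1$ and of $B$ with $2-i$ entries raised by one. We find:
$$\begin{array}{c|c|c}
i&\alpha(A)\le&\beta(A)\le\\ \hline
0&\max(\alpha-2,4-y)&\max(\beta+2,y-4)\\
1&\max(\alpha,3-y)&\max(\beta+3,y-3)\\
2&\max(\alpha-1,2-y)&\max(\beta+1,y-2)
\end{array}$$
For the generators of $\tilde{\cat H}$ this gives $A\in R_i$. We conclude by Orlov's projective bundle theorem \cite{orlov}.
\end{proof}

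\subsection{Proof of Theorem \ref{peskine}}
For a point $x=[d,\alpha]$ with $d\le n-2$, let $C[d,\alpha]=L^{1-z}\otimes C_B$ be the relative staircase complex on $\fM$. Its first term is $x$. Its last term is the point $x'$ with coordinates
$$(d',\alpha',\beta')=(n-1-d,\ n-\beta,\ 2n-3-\alpha).$$
Let $x''$ denote a point with coordinates $(d'',\alpha'',\beta'')$. We will use three properties of $C=C[d,\alpha]$.
\begin{enumerate}
\item[P1)] Besides $x$ and $x'$, the complex $C$ is built from points with $d''<d$, $\alpha''<\alpha$, $\beta''\le\beta$, and from points with $d''<d'$, $\alpha''\le\alpha'$, $\beta''<\beta'$.
\item[P2)] $\dim\HOM(C,x)=1$. Moreover $\HOM(C,x'')=0$ if $d''<d$, or if $\alpha+d''-d-n<\alpha''<\alpha$.
\item[P3)] $\dim\HOM(x',C)=1$. Moreover $\HOM(x'',C)=0$ if $d''<d'$, or if $\beta'+d''-d'-n<\beta''<\beta'$.
\end{enumerate}
For the terms with $t<d$, property P1) follows by resolving $\wedge^t\kq$ by the $\wedge^{t-j}V\otimes L^j$. By Lemma \ref{staircase}, with $s=d''-d$,
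$$\HOM(C,x'')=H^\bullet\bigl(\PP(V),(\Sym^s\kq^*)(\alpha''-\alpha-s)\bigr).$$
Since $\Sym^s\kq^*$ is the kernel of the surjection $\Sym^sV^*\otimes\ko\to\Sym^{s-1}V^*\otimes\ko(1)$, this gives P2). The dual of $[d,\alpha]$ is $[d,\beta+1]$, so the rest follows from Lemma \ref{staircase}(3). All these spaces have finite dimension, which allows us to mutate through the complexes $C[d,\alpha]$ and their extensions.

\medskip\noindent{\bf Step 1.}
Let $\cat U$ be generated by the rows $d\le2e$. Let $\cat J$ be generated by the $C[d,\alpha]$ with $(n-1)/2<d\le2e$. By P1) and P2), $\cat U=\sod{\cat N,\cat J}$. Since $n$ consecutive twists suffice, $\cat J$ is generated by
\begin{equation}\label{genJ}
C[d,\alpha],\qquad(n-1)/2<d\le2e,\quad3d-n+3\le\alpha\le3d+2.
\end{equation}

\medskip\noindent{\bf Step 2.}
We shrink $\cat U$ to $\cat H$, treating the rows $d=2e,\ldots,e+1$ in turn. When we reach row $d$, the lower rows are complete, and the higher rows only contain points with $\alpha''\le n+1$ and $\beta''\le n-3$. The lower bound in P2) is automatic when
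\begin{equation}\label{auto}
d''\ge d,\qquad\beta''\le n-3,\qquad\alpha\le3d+2.
\end{equation}

Suppose that $d>(n-1)/2$. Generate the row by the points with $3d-n+3\le\alpha\le3d+2$. For $\alpha=3d+2,\ldots,n+2$ in turn, $C[d,\alpha]$ removes $[d,\alpha]$. Indeed its other terms lie in lower rows, and P2) applies by \eqref{auto}.

Suppose that $d\le(n-1)/2$. Generate the row by the points with $3\le\alpha\le n+2$. The last term of $C[d,n+2]$ has $\alpha'=2n+2-3d\le n+1$ and $\beta'=n-5$. So this complex removes $[d,n+2]$, by P1) and P2). Next we remove the points of the row with $\beta=3d-3,\ldots,n-2$ in turn. They are the last terms of the complexes
\begin{equation}\label{last}
C[d',a],\qquad d'=n-1-d,\quad3d'-n+3\le a\le n-1.
\end{equation}
By P1), the other terms lie in $\cat H$ or in rows below $d$. Property P3) applies, because the remaining points with $d''\ge d$ satisfy $\beta>\beta''\ge3d''-n-1>\beta+d''-d-n$.

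\medskip\noindent{\bf Step 3.}
Consider the complexes
\begin{equation}\label{genE}
C[d,\alpha],\qquad\alpha\in\{n,n+1\},\quad n<3d\le\alpha+n-3.
\end{equation}
They have $\alpha'<\alpha$ and $\beta'\le n-3$. By P1), P2) and \eqref{auto}, they remove their first terms from $\cat H$, in decreasing lexicographic order of $(\alpha,d)$. So $\cat H=\sod{\cat H',\cat E}$, where $\cat E$ is generated by \eqref{genE}.

We claim that $\cat H'$ decomposes into three copies of $\cat W(\Delta)$ and $3e+2-n$ graded exceptional objects. By Lemmas \ref{three} and \ref{hexagon}, $\cat H$ decomposes into three such copies and $2e$ objects $\pi^*C_A(i)$. There is one such object $G_{\alpha,v}$ for each $\alpha=\alpha(A)-1+i\in\{n,n+1\}$ and each $1\le v\le e$. For this object $u=\lfloor(\alpha-v)/2\rfloor$.

Over $\fM$, a line $K$ in the kernel of $S\to V$ is the same as a line in the kernel of $S/L\to\kq$. The bundle $S/K$ is then an extension of $S/(L+K)$ by $L$. By flat base change in \eqref{defC}, $G_{\alpha,v}$ is an iterated extension of the complexes
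$$C[d,\alpha],\qquad\lfloor(\alpha-v)/2\rfloor\le d<\lfloor(\alpha+v)/2\rfloor,$$
each occurring once. This interval gains one element each time $v$ increases. Taking $v\le e$ gives exactly the range \eqref{genE}, except when $n=3e+1$ and $\alpha=n$, where we must take $v\le e-1$. So $\cat E$ is generated by all the $G_{\alpha,v}$ if $n=3e+2$, and by all but one if $n=3e+1$. Mutating the other components to the left of these objects proves the claim.

\medskip\noindent{\bf Step 4.}
Steps 2 and 3 decompose $\cat U$ into $\cat H'$ and graded exceptional objects, and these objects include all of \eqref{genJ}. Mutate the other components to the left of \eqref{genJ}. By Step 1 we get a decomposition of $\cat N$.

The objects not in \eqref{genJ} are the $C[d,\alpha]$ with $e<d\le(n-1)/2$ and $n\le\alpha\le n+2$, and, for $n$ odd, the $(n-3)/2$ complexes \eqref{last} with $d=d'$. Together with the $3e+2-n$ objects in $\cat H'$, this makes $(n-2)/2$ for $n$ even and $n-1$ for $n$ odd. Adding the potential proves the theorem. \qed

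\subsection{The smooth case}

\begin{prop}\label{smoothP}
For a general three-form in ten variables, $\cat P_\Omega\simeq\Db(P)$.
\end{prop}

\begin{proof}
For $k=2$, the decomposition of Theorem \ref{jump} is made of $\GL(V)$-equivariant objects, so it holds in families. Apply it to the family of two-forms on $\kq$ over $\PP^9$. The relative $Z$ is the blow-up $b:\tilde\PP\to\PP^9$ of the smooth codimension three subvariety $P$ \cite[\S3.4]{bfm}. If $E$ is the exceptional divisor, the relative $\ko(1)$ is $\ko(-E)$ up to a line bundle from $\PP^9$.

Only one staircase complex is split off. By \eqref{defC}, its pullback to $\fN$ is a shift of a line bundle on the zero section. By Proposition \ref{potential}(3), after twisting by a line bundle we obtain
$$\Db(\tilde\PP)=\sod{\cat P,b^*\Db(\PP^9),\cat P(1)},\qquad\cat P\simeq\cat P_\Omega.$$
Since $\omega_b=\ko(2E)$, every $F\in\cat P$ satisfies $Rb_*F=Rb_*F(-1)=0$. By Orlov's blow-up formula \cite{orlov}, such an $F$ lies in $\cat C=\Db(P)\otimes\ko_E(-1)$. But $\sod{\cat C,b^*\Db(\PP^9),\cat C(1)}$ is also a semiorthogonal decomposition. Hence $\cat P=\cat C$.
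\end{proof}

\appendix

\section{Adding a potential}\label{app}

This material is standard; see \cite{preygel,hlp} for the formalism. A line bundle $\ko\sod1$ with a section $w$ is a morphism to $[\mathbb A^1/\Gm]$. So each of our subcategories $\cat C$, with its dg enhancement, is a module over $\mathrm{Perf}([\mathbb A^1/\Gm])$. All the equivalences used above respect this structure: they come from morphisms over $[\mathbb A^1/\Gm]$, from projection functors, or from isomorphisms of graded $\CC[w]$-algebras.

Let $\mathcal K$ be the Koszul algebra of $w$. Take the category of $\mathcal K$-modules in $\cat C$, and divide it by the subcategory generated by the free modules $\mathcal K\otimes F$. We denote by $\cat C^w$ the idempotent completion of this quotient. For the whole derived category it is the singularity category of $w^{-1}(0)$. In $\cat C^w$ we have $\sod1\simeq[2]$.

\begin{prop}\label{potential}
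\begin{enumerate}
\item A decomposition $\cat C=\sod{\cat C_1,\ldots,\cat C_s}$ induces a decomposition $\cat C^w=\sod{\cat C_1^w,\ldots,\cat C_s^w}$.
\item If $\cat C$ is generated by a graded exceptional object, then $\cat C^w\simeq\Db(\mathrm{pt})$.
\item Let $Z$ be the zero scheme of a regular section of a vector bundle $\ke$ on a smooth projective variety $X$, and let $w$ be the induced function on $\Tot(\ke^*)$. Then $\Db([\Tot(\ke^*)/\Gm])^w\simeq\Db(Z)$, compatibly with tensor products by bundles from $X$. A bundle $G$ on the zero section corresponds to a shift of $(G\otimes\det\ke)|_Z$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The projection functors are linear, so they act on $\mathcal K$-modules and preserve the free ones. The decomposition therefore descends to the quotient.

(2) Here $\cat C$ is the derived category of finite dimensional graded vector spaces, and $w$ acts trivially for degree reasons. So $\cat C^w$ is the graded stable category of an exterior algebra on one generator.

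(3) The equivalence is the theorem of Isik and Shipman \cite{isik,shipman}; see also \cite{hirano}. It sends $\ko_Z$ to the structure sheaf of $\Tot(\ke^*)|_Z$. Up to shifts, the Koszul factorization $\wedge^\bullet\ke^*$ represents both this sheaf and the bundle $\det\ke^*$ on the zero section.
\end{proof}

The last lemma is a form of Kuznetsov's construction in \cite{kuz-lefschetz}.

\begin{lemma}\label{total}
Let $\fB$ be the quotient of a smooth quasiprojective variety by $\Gm$. Suppose that $\Db(\fB)=\sod{\cat B_0,\cat B_1\otimes M,\ldots,\cat B_l\otimes M^l}$ for a line bundle $M$, with $\cat B_0\supset\cdots\supset\cat B_l$. Let $\pi:\Tot(M^{-1})\to\fB$ be the projection and $\iota$ the zero section. Then $\iota_*$ is fully faithful on $\cat B_i\otimes M^{i-1}$ for $i\ge1$, and
$$\Db(\Tot(M^{-1}))=\sod{\sod{\pi^*\cat B_0},\iota_*\cat B_1,\ldots,\iota_*(\cat B_l\otimes M^{l-1})}.$$
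\end{lemma}

\begin{proof}
The object $\iota_*(F\otimes M^{-1})$ is the cone of $\pi^*F\to\pi^*(F\otimes M^{-1})$. By duality,
$$\Ext^\bullet(\iota_*(F\otimes M^{-1}),\pi^*G)=\Ext^{\bullet-1}(F,G).$$
Since $\cat B_i\subset\cat B_{i-1}$, these two facts give full faithfulness and semiorthogonality. The same cones show, by induction on $i$, that the right hand side contains every $\pi^*(\cat B_i\otimes M^i)$. These generate, because $\pi$ is affine.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bfk} M. Ballard, D. Favero, L. Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. reine angew. Math. 746 (2019).

\bibitem{bs} V. Benedetti, J. Song, \emph{Divisors in the moduli space of Debarre--Voisin varieties}, arXiv:2106.06859.

\bibitem{bfm} M. Bernardara, E. Fatighenti, L. Manivel, \emph{Nested varieties of K3 type}, J. \'Ec. polytech. Math. 8 (2021), 733--778. Section numbers refer to the December 2019 version, arXiv:1912.03144.

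\bibitem{cattani} W. Cattani, \emph{On the derived category of $\mathrm{IGr}(3,9)$}, arXiv:2305.06867.

\bibitem{dv} O. Debarre, C. Voisin, \emph{Hyper-K\"ahler fourfolds and Grassmann geometry}, J. reine angew. Math. 649 (2010), 63--87.

\bibitem{ds} W. Donovan, E. Segal, \emph{Window shifts, flop equivalences and Grassmannian twists}, Compos. Math. 150 (2014).

\bibitem{doyle} B. Doyle, \emph{Homological projective duality for the Pl\"ucker embedding of the Grassmannian}, arXiv:2110.10589.

\bibitem{fonarev} A. Fonarev, \emph{Minimal Lefschetz decompositions of the derived categories for Grassmannians}, Izv. Math. 77 (2013). Numbering as in arXiv:1108.2292.

\bibitem{hl} D. Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. 28 (2015).

\bibitem{hlp} D. Halpern-Leistner, D. Pomerleano, \emph{Equivariant Hodge theory and noncommutative geometry}, Geom. Topol. 24 (2020).

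\bibitem{hirano} Y. Hirano, \emph{Derived Kn\"orrer periodicity and Orlov's theorem for gauged Landau--Ginzburg models}, Compos. Math. 153 (2017).

\bibitem{isik} M. U. Isik, \emph{Equivalence of the derived category of a variety with a singularity category}, Int. Math. Res. Not. (2013).

\bibitem{kuz-lefschetz} A. Kuznetsov, \emph{Lefschetz decompositions and categorical resolutions of singularities}, Selecta Math. 13 (2008), 661--696.

\bibitem{kuz-cy} A. Kuznetsov, \emph{Calabi--Yau and fractional Calabi--Yau categories}, J. reine angew. Math. 753 (2019).

\bibitem{ohmiya} Y. Ohmiya, \emph{Odd-degree cycles and rationality of Peskine sixfolds of discriminant 24}, arXiv:2611.18921.

\bibitem{orlov} D. Orlov, \emph{Projective bundles, monoidal transformations and derived categories of coherent sheaves}, Russian Acad. Sci. Izv. Math. 41 (1993), 133--141.

\bibitem{preygel} A. Preygel, \emph{Thom--Sebastiani and duality for matrix factorizations}, arXiv:1101.5834.

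\bibitem{rs} J. V. Rennemo, E. Segal, \emph{Hori-mological projective duality}, Duke Math. J. 168 (2019).

\bibitem{segal} E. Segal, \emph{Equivalences between GIT quotients of Landau--Ginzburg B-models}, Comm. Math. Phys. 304 (2011).

\bibitem{shipman} I. Shipman, \emph{A geometric approach to Orlov's theorem}, Compos. Math. 148 (2012).

\bibitem{svdb} \v S. \v Spenko, M. Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. 210 (2017).

\end{thebibliography}
\end{document}
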